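\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\bm{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Current cumulants of all orders in nonequilibrium discontinuous phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Current fluctuations near a discontinuous transition are commonly computed from a minimal model, in which the system hops between two structureless phases. We derive this model from the microscopic master equation and extend it to every cumulant and any number of phases. Detailed balance is not needed. The only assumption is that escape from a phase is slow compared with relaxation inside it. Our error bound holds for every integration window and carries the weight of the minority phases as a factor, so it stays informative when that weight is exponentially small. For macroscopic bistable systems whose phases carry different currents, it follows that the $n$th long-time cumulant grows exponentially with the volume when the ratio of the two barriers lies between $1$ and $n$. Beyond that ratio it takes its single-phase value. If the mean currents coincide, the transition leaves the variance regular but can appear in the fourth cumulant. We verify the assumption for Schl\"ogl's model with a concentration cutoff and for a mean-field Potts model coupled to two baths.
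\end{abstract}

\maketitle

\section{Introduction}

The heat and matter that a small system exchanges with its reservoirs vary from one realization to the next. The statistics of these currents obey fluctuation theorems~\cite{Seifert} and constrain the dissipation~\cite{TUR}. They are also sensitive to collective behavior. At a discontinuous transition, the system switches rarely between phases with different currents, and the variance grows exponentially with the volume $V$~\cite{Nguyen}.

Fiore, Harunari, Fern\'andez Noa and Landi~\cite{Fiore} studied how this growth depends on the integration window $\tau$. For a two-state minimal model they obtained the diffusion coefficient
\begin{equation}\label{fiore}
D^{\min}_\tau=\gamma+q(1-q)(\mu_1-\mu_0)^2\,\tau_m f(\tau/\tau_m),
\qquad f(t)=\frac{e^{-t}-1+t}{t}.
\end{equation}
Here $q$ is the probability of phase 1, $\mu_i$ is the mean current in phase $i$, $\gamma$ is the average within-phase diffusion coefficient, and $\tau_m$ is the metastability lifetime. They argued from the spectrum, and checked by simulation, that Eq.~\eqref{fiore} should describe large systems, but gave no error estimate.

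Reduced models of this kind have a long history. They have been used for the counting statistics of bistable and multistable conductors~\cite{Jordan,Schaller}, and for heat currents in the Curie--Weiss model~\cite{Ptaszynski}. Lindner and Nicola~\cite{Lindner} used one to predict that giant diffusion persists until one barrier is twice the other.

Controlled reductions are fewer. The closest to ours is that of Macieszczak, Rose, Lesanovsky and Garrahan~\cite{Macieszczak}, which builds on the spectral theory of metastability~\cite{Gaveau} and covers open quantum systems. Starting from a separation in the spectrum, they approximate the long-time generating function, the mean and the variance of a jump count by those of a process among phases, and estimate the corrections. The leading long-time variance is also known rigorously for metastable expanding maps~\cite{Dolgopyat,Gonzalez}. For nonreversible chains on a fixed state space, Kim and Landim~\cite{Kim} expanded the long-time measure--current rate functional over the metastable timescales.

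To our knowledge, these works do not control cumulants of arbitrary order, uniformly in the window and in proportion to the weight of the rare phases. The last requirement matters away from the coexistence point. There the metastable phase has exponentially small probability, yet it may dominate a high cumulant. An error that is small only compared with $\tau_m^{n-1}$ cannot decide whether it dominates the $n$th.

Here we prove a bound with all of these properties, Eq.~\eqref{main}, for any number of phases. The separation in the spectrum is derived along the way. For the variance of a two-phase system, the bound turns Eq.~\eqref{fiore} into a theorem about the microscopic process. For higher orders it gives the exact exponential growth rate of each cumulant away from coexistence, Eq.~\eqref{exponent}.

Section~\ref{sec:models} sets out the assumption, and Sec.~\ref{sec:LDT} states the general results. Section~\ref{sec:minimal} treats two phases, Sec.~\ref{sec:applications} contains the applications, and Sec.~\ref{sec:conc} concludes. The proofs are in the appendices.

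\section{\label{sec:models}Models and assumptions}

We consider an irreducible Markov jump process on a finite set $\cS$, started in its steady state $p$. A transition $e$ leads from $e^-$ to $e^+$ at rate $W_e$, and its steady flux is $F_e=p(e^-)W_e$. Several transitions may join the same two states, as happens with several reservoirs, and $e^-=e^+$ is allowed.

The integrated current $\cJ_\tau$ changes by a real number $d_e$ whenever $e$ occurs in $[0,\tau]$. We do not need $d_e$ to be antisymmetric. We choose units in which $|d_e|\le1$ and the total rate of transitions starting from any state is at most $1$. An extensive current is then of order one. The quantities of interest are the scaled cumulants
\begin{equation}
K_n(\tau)=\frac1\tau\,\partial_\eta^n\ln G_\tau(\eta)\Big|_{\eta=0},
\qquad G_\tau(\eta)=E\big(e^{\eta\cJ_\tau}\big).
\end{equation}
The mean current is $J=K_1$ and the diffusion coefficient is $D_\tau=K_2(\tau)/2$.

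The states are partitioned into $m\ge2$ phases $\cS_0,\dots,\cS_{m-1}$ with probabilities $q_i$. We take $q_0$ to be the largest and call
\begin{equation}
w=1-q_0
\end{equation}
the minority weight.

For complex functions on $\cS$ we write $\langle g',g\rangle=\sum_xp(x)g'(x)g(x)$ and $\|g\|^2=\langle\bar g,g\rangle$. A dagger denotes the transpose for this bilinear pairing, and $\one$ is the function equal to 1. The projector $\Pi$ replaces a function by its $p$-average over each phase. Functions that are constant on each phase are called phase vectors.

Two numbers describe the timescales. The first measures relaxation inside the phases. Let $t_0\ge1$ satisfy
\begin{equation}\label{poincare}
\|g-\Pi g\|^2\le\frac{t_0}{2}\sum_{e\ \rm internal}F_e\,|g(e^+)-g(e^-)|^2
\qquad\text{for all }g,
\end{equation}
where the sum runs over transitions that do not change the phase. We define the fast time $\tau_f=t_0\,[1+\ln(1/p_{\min})]$, with $p_{\min}=\min_xp(x)$. The logarithm is typically of order $V$.

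The second measures escape. Let $\phi_i$ be the total steady flux out of $\cS_i$, which equals the flux into it, and let $\kappa=\max_i\phi_i/q_i$. Our only assumption is
\begin{equation}\label{assumption}
\epsilon:=\kappa\,\tau_f^2\le c .
\end{equation}
A related comparison of escape and internal relaxation was used for reversible chains in Ref.~\cite{Bianchi}. We do not assume that the phase label is Markovian, or that the generator is diagonalizable.

Throughout, $c$ and $C$ denote sufficiently small and sufficiently large positive numerical constants, which may change from line to line. They do not depend on the process, the current or $m$. Constants $C_n$, and those implied by $O(\cdot)$ in statements about the $n$th cumulant, depend only on $n$.

\section{\label{sec:LDT}Large deviation theory}

The generating function is $G_\tau(\eta)=\langle\one,e^{\tau L_\eta}\one\rangle$, where the tilted generator acts on functions as
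\begin{equation}
L_\eta g(x)=\sum_{e:\,e^-=x}W_e\big[e^{\eta d_e}g(e^+)-g(x)\big].
\end{equation}
We shall replace $L_\eta$ by an $m\times m$ matrix built from the statistics within each phase and the slow motion between phases.

\subsection{Dynamics confined to one phase}

Reference~\cite{Fiore} defines the within-phase statistics by forbidding changes of phase. Out of equilibrium this needs care, because deleting the exit transitions alters the steady state. We instead redirect them. Let
\begin{equation}
\nu_i(z)=\frac1{\phi_i}\sum_{e:\,e^+=z,\ e^-\notin\cS_i}F_e ,\qquad z\in\cS_i,
\end{equation}
be the steady distribution of entry points. In the confined dynamics, a transition that would leave $\cS_i$ keeps its rate and increment, but lands at a point drawn from $\nu_i$. The total flux into each state is unchanged, so $p$ remains stationary.

We denote the scaled cumulant generating function of the dynamics confined to $\cS_i$ by
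\begin{equation}
\psi_i(\eta)=\sum_{n\ge1}K_{n|i}\frac{\eta^n}{n!}=\mu_i\eta+\gamma_i\eta^2+\dots,
\end{equation}
and put $\Psi={\rm diag}(\psi_0,\dots,\psi_{m-1})$. The coefficient $\mu_i=q_i^{-1}\sum_{e^-\in\cS_i}F_ed_e$ is exactly the conditional mean current of the original process, with each jump assigned to the phase in which it starts.

\subsection{Reduction to the phases}

Appendix~\ref{app:reduction} shows that, under Eq.~\eqref{assumption}, $L_0$ has exactly $m$ eigenvalues with real part above $-1/(4\tau_f)$. It also shows that $\Pi$ maps their invariant subspace bijectively onto the phase vectors. This bijection carries $L_0$ to a real $m\times m$ matrix $\cW$, which does not depend on the current and satisfies $\cW\one=\cW^\dagger\one=0$.

We define $\tau_m$ as the first time at which $e^{t\cW}$, restricted to phase vectors of zero mean, has norm $1/e$. For two phases, with $q=q_1$,
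\begin{equation}\label{Wtwo}
\cW=\frac1{\tau_m}\begin{pmatrix}-q&q\\ 1-q&-(1-q)\end{pmatrix},
\end{equation}
and $1/\tau_m$ is the spectral gap of the full process. For $m\ge3$ we neither claim nor use that the off-diagonal entries of $\cW$ are nonnegative.

The $m$-phase minimal model is defined by
\begin{equation}
G_\tau^{\min}(\eta)=\big\langle\one,e^{\tau[\cW+\Psi(\eta)]}\one\big\rangle ,
\end{equation}
and we write $K_n^{\min}(\tau)$ for its scaled cumulants. Its errors come from transitions that cross between phases, so we measure them with the seminorm
\begin{equation}
|g|_\partial^2=\sum_{e\ \rm crossing}F_e\big(|g(e^-)|^2+|g(e^+)|^2\big).
\end{equation}
For any function $g$ and any phase vector $u$,
\begin{equation}\label{seminorm}
|g|_\partial^2\le2\|g\|^2,\qquad
|u|_\partial^2=2\sum_i\phi_i|u_i|^2\le2\kappa\|u\|^2,\qquad
|\one|_\partial^2\le4w\kappa .
\end{equation}
The last inequality holds because flux leaving phase 0 must enter another phase, so that $\phi_0\le\sum_{i\ne0}\phi_i\le w\kappa$.

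\begin{theorem}\label{thm:reduction}
Assume Eq.~\eqref{assumption}. For all $\tau\ge0$ and all complex $|\eta|\le c/\tau_f$,
\begin{equation}\label{reduction}
G_\tau(\eta)=h\,\big\langle\lambda,e^{\tau(\cW+\Psi+R)}\rho\big\rangle+O\big(e^{-\tau/4\tau_f}\big).
\end{equation}
The number $h$, the phase vectors $\lambda,\rho$ and the matrix $R$ are analytic in $\eta$ and independent of $\tau$. They satisfy $|h-1|\le1/2$, $\langle\one,\lambda\rangle=\langle\one,\rho\rangle=1$, and
\begin{align}
\|\lambda-\one\|+\|\rho-\one\|&\le C\sqrt w\,\big(\epsilon+\tau_f^2|\eta|^2\big),\label{vectors}\\
|\langle u',Ru\rangle|&\le C\tau_f^2|\eta|\,|u'|_\partial\,|u|_\partial\label{Rbound}
\end{align}
for all phase vectors $u,u'$.
\end{theorem}

The radius of validity is set by the fast time. It is therefore much larger than the scale $\eta\sim1/\tau_m$ on which switching shapes the long-time generating function.

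\subsection{Cumulants at arbitrary times}

Our main result is expressed through $\theta=\min(\tau,\tau_m)$ and is proved in Appendix~\ref{app:cumulants}.

\begin{theorem}\label{thm:main}
Assume Eq.~\eqref{assumption}. For every $n\ge2$ and every $0<\tau\le\infty$,
\begin{equation}\label{main}
\big|K_n(\tau)-K_n^{\min}(\tau)\big|\le
C_n\left[w\,\theta^{n-1}\Big(\epsilon+\frac{\tau_f^2}{\tau^2}\Big)+\frac{\tau_f^n}{\tau}\right].
\end{equation}
\end{theorem}

Switching contributes at most of order $w\theta^{n-1}$ to $K_n$, and Sec.~\ref{sec:minimal} shows that this order is attained. The first term of Eq.~\eqref{main} is smaller by the factor $\epsilon+(\tau_f/\tau)^2$. The second is the ordinary finite-time correction of a single phase and does not involve $\tau_m$.

No relation between $\tau$ and $\tau_m$ is required. The bound therefore applies however the limits of long time and large volume are taken.

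For $n=2$, expanding $G^{\min}_\tau$ gives the multiphase form of Eq.~\eqref{fiore},
\begin{equation}\label{Dmulti}
D_\tau=\sum_iq_i\gamma_i+\int_0^\tau\Big(1-\frac t\tau\Big)\big\langle\tilde\mu,e^{t\cW}\tilde\mu\big\rangle\,dt
+O\Big(w\epsilon\theta+\frac{\tau_f^2}{\tau}\Big),
\end{equation}
where $\tilde\mu_i=\mu_i-J$.

\section{\label{sec:minimal}Minimal model for two phases}

We now take $m=2$, so that $w=q\le1/2$, and write $\Delta\mu=\mu_1-\mu_0$. Appendix~\ref{app:two} shows that
\begin{equation}\label{epstau}
\frac{\tau_f}{C\tau_m}\le\epsilon\le\frac{12\,\tau_f^3}{\tau_m}.
\end{equation}
It also shows that Eq.~\eqref{assumption} holds whenever the inverse spectral gap exceeds $C\tau_f^3$.

\subsection{Unconditional and conditional diffusion coefficients}

Equations~\eqref{Wtwo}, \eqref{Dmulti} and \eqref{epstau} give
\begin{equation}\label{Dtwo}
\big|D_\tau-D^{\min}_\tau\big|\le C\left[q\,\tau_f^3\min\Big(1,\frac\tau{\tau_m}\Big)+\frac{\tau_f^2}{\tau}\right],
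\end{equation}
with $D^{\min}_\tau$ given by Eq.~\eqref{fiore} and $\gamma=(1-q)\gamma_0+q\gamma_1$. The error stays bounded by a power of $\tau_f$ even when $D_\tau$ is exponentially large.

The conditional current $\cJ_{\tau|i}$ counts only transitions that start in $\cS_i$. It is a current of the kind we allow, with $\psi_i$ unchanged and $\psi_j=0$ for $j\ne i$. Hence, up to the same error,
\begin{align}
\frac{{\rm var}\,\cJ_{\tau|i}}{2\tau}&\simeq q_i\gamma_i+q(1-q)\mu_i^2\,\tau_mf(\tau/\tau_m),\\
\frac{{\rm cov}(\cJ_{\tau|0},\cJ_{\tau|1})}{\tau}&\simeq-2q(1-q)\mu_0\mu_1\,\tau_mf(\tau/\tau_m).
\end{align}
The second line follows from $\cJ_\tau=\cJ_{\tau|0}+\cJ_{\tau|1}$. These are the conditional formulas of Ref.~\cite{Fiore}, now established for the microscopic process.

For $\tau_f^2\ll\tau\ll\tau_m/\tau_f^3$ the error in Eq.~\eqref{Dtwo} tends to zero, so a constant $\gamma$ of order one is resolved. For $\tau\gg\tau_m$ an error of order $q$ cannot be excluded, as a simple example shows.

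Take two states with the rates of Eq.~\eqref{Wtwo} and $\tau_m\ge2$. Assign increments $+1$ to $0\to1$ and $-1$ to $1\to0$, and add a transition $1\to1$ with rate $1/2$ and increment $1$. The switching increments telescope, so $D_\infty=q/4+q(1-q)\tau_m/4$. On the other hand, $\Delta\mu=1/2-1/\tau_m$ and $\gamma=q/4+q(1-q)/\tau_m$. Thus
\begin{equation}
D_\infty-D_\infty^{\min}=q(1-q)(1-2/\tau_m).
\end{equation}
At long times Eq.~\eqref{Dtwo} is therefore optimal up to powers of $\tau_f$, and the terms omitted from Eq.~\eqref{fiore} can exceed $\gamma$.

\subsection{Higher cumulants}

Let $I_s\in\{0,1\}$ be the stationary two-state Markov process with mean $q$ and unit relaxation time. Exponentiating its $2\times2$ tilted generator gives
\begin{equation}
\ln E\big(e^{z\int_0^tI_sds}\big)=\frac{t(z-1)}2+\ln\left[\cosh\frac{t\omega}2+\frac{1-z+2qz}{\omega}\sinh\frac{t\omega}2\right],
\end{equation}
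where $\omega^2=(1-z)^2+4qz$. We define crossover functions $f_n$ by writing this expression as
\begin{equation}\label{fn}
tqz+t\,q(1-q)\sum_{n\ge2}f_n(t,q)\,z^n .
\end{equation}
Then $f_2=f$, and $f_3=(1-2q)\,[1+e^{-t}-2(1-e^{-t})/t]$.

For $\tau\ge\tau_f$, Theorem~\ref{thm:main} yields (Appendix~\ref{app:two})
\begin{equation}\label{Kn}
K_n(\tau)=\sum_iq_iK_{n|i}+n!\,q(1-q)\,\Delta\mu^n\,\tau_m^{n-1}f_n(\tau/\tau_m,q)
+O\Big(q\,\theta^{n-2}\tau_f^3+\frac{\tau_f^n}\tau\Big).
\end{equation}
This is the all-order version of Eq.~\eqref{fiore}. When one phase is rare, the crossover functions simplify. Uniformly in $t$,
\begin{equation}\label{smallq}
f_n(t,q)=\frac{1+O(q)}{(n-2)!}\int_0^t\Big(1-\frac st\Big)s^{n-2}e^{-s}\,ds .
\end{equation}
The integral lies between two positive multiples of $\min(t,1)^{n-1}$. For small $q$, the switching term in Eq.~\eqref{Kn} is thus of exact order $q|\Delta\mu|^n\theta^{n-1}$.

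\subsection{Phases with the same mean current}

If $\mu_0=\mu_1$, the switching term in Eq.~\eqref{Kn} vanishes for every $n$. The phases may still differ in their noise. For $\tau_m\ge\tau_f^5$, we show in Appendix~\ref{app:two} that
\begin{align}
D_\infty&=\gamma+O\big(q\,\tau_f^{7/2}\tau_m^{-1/2}\big),\label{hiddenD}\\
K_4(\infty)&=\sum_iq_iK_{4|i}+24\,q(1-q)(\gamma_1-\gamma_0)^2\,\tau_m+O\big(q\,\tau_f^{9/2}\tau_m^{1/2}\big).\label{hiddenK}
\end{align}
The variance is then not enhanced by metastability, while the fourth cumulant grows in proportion to $\tau_m$.

\section{\label{sec:applications}Applications}

\subsection{Systems with a quasipotential}

Consider a family of processes indexed by $V$. Their states are polynomially many points in a compact convex set $\Omega\subset\mathbb R^d$, and become dense in $\Omega$. We require the following, with all estimates uniform as $V\to\infty$.

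(i) Every transition has a reverse, moves the state by $o(1)$, and has rate at least $e^{-o(V)}$. Total rates and increments are at most $e^{o(V)}$ in size, so the change to the units of Sec.~\ref{sec:models} affects no exponential growth rate.

(ii) Every continuous path in $\Omega$ between two states can be followed, to within $o(1)$, by a sequence of transitions between those states.

(iii) The steady state is $p(x)=e^{-V\Phi(x)+o(V)}$, where $\Phi$ is continuous and has exactly $m$ local minima $x_0,\dots,x_{m-1}$.

Condition (iii) is the usual weak-noise form of a steady state~\cite{FW} and does not presuppose detailed balance. Let $\Delta_i>0$ be the barrier of $x_i$. It is the infimum, over paths from $x_i$ to another minimum, of the largest value of $\Phi-\Phi(x_i)$ on the path. Appendix~\ref{app:landscape} constructs phases such that $p(\cdot\,|\cS_i)$ concentrates at $x_i$ and
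\begin{equation}\label{landscape}
\tau_f=e^{o(V)},\qquad q_i=e^{-V\Phi(x_i)+o(V)},\qquad \phi_i/q_i=e^{-V\Delta_i+o(V)} .
\end{equation}
Hence $\epsilon$ is exponentially small, and both theorems apply for large $V$.

Now take two minima with $\Delta_0>\Delta_1$, and suppose $|\Delta\mu|\ge e^{-o(V)}$. Equations~\eqref{epstau} and \eqref{landscape} give
\begin{equation}
q=e^{-V(\Delta_0-\Delta_1)+o(V)},\qquad\tau_m=e^{V\Delta_1+o(V)} .
\end{equation}
Let $\tau=e^{sV}$ with $0<s\le\infty$. In Eq.~\eqref{Kn}, the error $q\theta^{n-2}\tau_f^3$ is exponentially smaller than the switching term. So is $q(K_{n|1}-K_{n|0})$, because $K_{n|i}=O(\tau_f^{n-1})$. Therefore
\begin{equation}
K_n(\tau)=K_{n|0}+[1+o(1)]\,n!\,q\,\Delta\mu^n\tau_m^{n-1}f_n(\tau/\tau_m,0)+O(\tau_f^n/\tau).
\end{equation}
By Eq.~\eqref{smallq}, the growth rate of the $n$th cumulant is
\begin{equation}\label{exponent}
\lim_{V\to\infty}\frac1V\ln\big(1+|K_n(e^{sV})|\big)=\max\big\{0,\ (n-1)\min(s,\Delta_1)-(\Delta_0-\Delta_1)\big\}.
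\end{equation}
For an infinite window we obtain, more precisely,
\begin{equation}\label{threshold}
\big|K_n(\infty)-K_{n|0}\big|=e^{V(n\Delta_1-\Delta_0)+o(V)} .
\end{equation}
\emph{The $n$th long-time cumulant is exponentially large if $\Delta_0<n\Delta_1$, and exponentially close to that of the stable phase if $\Delta_0>n\Delta_1$.}

For $n=2$ this proves the criterion that Ref.~\cite{Lindner} obtained from two-state theory. The regions of anomalous fluctuations are nested, and together they fill the bistable range. At coexistence, $\Delta_0=\Delta_1$, Eq.~\eqref{Kn} applies with the full function $f_n(t,q)$.

\subsection{Schl\"ogl's model}

Schl\"ogl's model~\cite{Schlogl} consists of the reactions $2X+A\rightleftharpoons3X$ and $B\rightleftharpoons X$, with fixed concentrations $a$ and $b$ of $A$ and $B$. With $N$ molecules of $X$, the first reaction has forward and backward rates $ak_1N(N-1)/V$ and $k_{-1}N(N-1)(N-2)/V^2$. The second has rates $bk_2V$ and $k_{-2}N$.

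Suppose that the rate equation has three fixed points $x_-<x_*<x_+$. To make the state space finite, we restrict $x=N/V$ to $[0,x_{\max}]$, for any fixed $x_{\max}>x_+$. Conditions (i) and (ii) are then immediate. The steady state of a birth--death chain is a product of ratios of rates. Its logarithm is a Riemann sum, which gives (iii) with
\begin{equation}
\Phi(x)=\int_0^x\ln\frac{k_{-1}y^3+k_{-2}y}{ak_1y^2+bk_2}\,dy+{\rm const}.
\end{equation}
The local minima are $x_\pm$, and the barriers are $\Phi(x_*)-\Phi(x_\pm)$.

For the entropy current, the increments are $\ln(ak_1/k_{-1})$ for $2X+A\to3X$ and $\ln(k_{-2}/bk_2)$ for $X\to B$, with opposite signs for the reverse reactions. At a fixed point these two reactions carry the same net flux. In the original units, therefore,
\begin{equation}
\frac{|\Delta\mu|}V\to k_{-2}(x_+-x_-)\left|\ln\frac{ak_1k_{-2}}{bk_2k_{-1}}\right| .
\end{equation}
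The logarithm is nonzero, since otherwise the rate equation would have a single fixed point.

Equation~\eqref{Kn} thus holds throughout the bistable range, and Eqs.~\eqref{exponent} and \eqref{threshold} hold everywhere in it except at coexistence. On approaching a spinodal from coexistence, the smaller barrier tends to zero while the larger does not. Every threshold $\Delta_0/\Delta_1=2,3,\dots$ is therefore crossed on the way.

\subsection{Mean-field Potts model with two baths}

Consider $V$ spins with $Q\ge3$ states, for instance $Q=12$. The energy is $E=-(V/2)\sum_ax_a^2$, where $x_a$ is the fraction of spins in state $a$. Each of two baths, at inverse temperatures $\beta_1\le\beta_2$, changes a given spin from $a$ to $b$. Bath $\nu$ does so at rate $e^{-\beta_\nu\Delta E/2}$, where $\Delta E=x_a-x_b-1/V$.

The summed rates obey detailed balance at $\beta=(\beta_1+\beta_2)/2$, as observed for Ising spins in Ref.~\cite{Ptaszynski}. Heat nevertheless flows between the baths if $\beta_1<\beta_2$. We study the symmetrized heat current, with increment $\Delta E/2$ for bath 1 and $-\Delta E/2$ for bath 2.

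By permutation symmetry, we may take the state to be the vector $x$ sorted in decreasing order. This merges the $Q$ ordered phases into one. Conditions (i) and (ii) hold, and Stirling's formula gives
\begin{equation}
\Phi(x)=\sum_a\Big(x_a\ln x_a-\frac\beta2x_a^2\Big)+{\rm const}.
\end{equation}

This function has at most two local minima. Indeed, at a local minimum all $x_a$ are positive and $\ln x_a-\beta x_a$ is independent of $a$. The coordinates thus take at most two values. If they take two, the larger exceeds $1/\beta$ and occurs only once, since otherwise the Hessian has a negative direction. All minima therefore lie on the segment where $Q-1$ coordinates equal $(1-\sigma)/Q$, with $0\le\sigma<1$. On this segment
\begin{equation}
\frac{d\Phi}{d\sigma}=\frac{Q-1}Q\left[\ln\frac{1+(Q-1)\sigma}{1-\sigma}-\beta\sigma\right].
\end{equation}
The derivative of the bracket has at most two zeros. The bracket then has at most three, which leaves room for at most two minima.

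At $\beta_c=2\frac{Q-1}{Q-2}\ln(Q-1)$, the disordered point $\sigma=0$ and the ordered point $\sigma=(Q-2)/(Q-1)$ are both global minima~\cite{Ellis}. Both minima persist on an interval around $\beta_c$, where (iii) holds with $m=2$.

In the original units, $\mu_i/V$ converges to the value at the corresponding minimum of
\begin{equation}
j(x)=\frac12\sum_{a\ne b}x_a(x_a-x_b)\Big[e^{-\beta_1(x_a-x_b)/2}-e^{-\beta_2(x_a-x_b)/2}\Big].
\end{equation}
For $\beta_1<\beta_2$, every term with $x_a\ne x_b$ is positive. Hence $j$ vanishes in the disordered phase and is positive in the ordered one. Equations~\eqref{Kn}, \eqref{exponent} and \eqref{threshold} apply as for Schl\"ogl's model.

For $\beta_1=\beta_2$, the tilted generators are even in $\eta$. Then $\mu_0=\mu_1=0$ and $D_\tau=\gamma$ exactly, with
\begin{equation}
\frac{\gamma_i}V=\frac1{2Vq_i}\sum_{e^-\in\cS_i}F_ed_e^2\ \to\ \frac14\sum_{a\ne b}x_a(x_a-x_b)^2e^{-\beta(x_a-x_b)/2}.
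\end{equation}
This limit is again zero in the disordered phase and positive in the ordered one. By Eq.~\eqref{hiddenK}, the fourth long-time cumulant grows as $e^{V(2\Delta_1-\Delta_0)+o(V)}$ whenever $\Delta_1\le\Delta_0<2\Delta_1$. At this equilibrium transition the mean heat current is zero and its variance is extensive, yet its fourth cumulant is exponentially large.

\section{\label{sec:conc}Conclusions}

A single inequality between escape and internal relaxation reduces the current statistics of a jump process to those of its phases. The reduction holds for all cumulants and all integration windows. It proves the variance formulas of Ref.~\cite{Fiore} and extends them to higher orders and more phases. For bistable macroscopic systems it determines where each cumulant becomes exponentially large.

Some cases remain open. We treated finite state spaces, which required a cutoff in Schl\"ogl's model. Theorems~\ref{thm:reduction} and \ref{thm:main} place no limit on the number of states, so they cover lattice models that satisfy Eq.~\eqref{assumption}. We have not verified that condition for the two-dimensional Potts model simulated in Ref.~\cite{Fiore}. With three or more wells of unequal depth, a cumulant may be much smaller than $w\theta^{n-1}$, and finding its exact growth rate would need a finer bound than Eq.~\eqref{main}.

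\appendix

\section{\label{app:reduction}Reduction of the generating function}

\subsection{Separating slow and fast variables}

We use Duhamel's formula in the following form: if $\|e^{tA}\|\le Ke^{-t/T}$ for $t\ge0$, then $\|e^{t(A+A')}\|\le Ke^{-t/T+Kt\|A'\|}$. The next lemma is a version of the standard Riccati construction of invariant subspaces~\cite{Stewart}.

\begin{lemma}\label{lem:split}
Let $A$ have blocks $A_{jk}$ on a sum $E_1\oplus E_2$ of finite-dimensional normed spaces. Suppose that $\|e^{tA_{22}}\|\le6e^{-t/T}$ for $t\ge0$, and that the other three blocks have norms at most $c/T$. Then there is a map $X:E_1\to E_2$, analytic in $A$, with $\|X\|\le12T\|A_{21}\|$, whose graph is invariant. On the graph, $A$ acts as $M=A_{11}+A_{12}X$, and $\|M\|\le2c/T$. The spectral projector $P$ onto the graph differs from the projector onto $E_1$ by $O(c)$, and $\|e^{tA}(1-P)\|\le Ce^{-t/2T}$.
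\end{lemma}

\emph{Proof.} The graph is invariant if
\begin{equation}
X=A_{22}^{-1}(XA_{11}+XA_{12}X-A_{21}).
\end{equation}
Since $\|A_{22}^{-1}\|\le6T$, the right side is a contraction of the stated ball for small $c$. Its iterates from $X=0$ converge uniformly. The limit is therefore analytic, and it does not depend on which norms were used.

In the coordinates $(u,v')=(u,v-Xu)$, the operator is upper triangular, with diagonal blocks $M$ and $A'=A_{22}-XA_{12}$. Duhamel's formula gives $\|e^{tA'}\|\le6e^{-t/2T}$. The integral $Y=\int_0^\infty e^{-tM}A_{12}e^{tA'}dt$ has norm $O(c)$ and solves $MY-YA'=A_{12}$. In the coordinates $(u+Yv',v')$ the operator is thus $M\oplus A'$. Both changes of coordinates differ from the identity by $O(c)$, which proves the remaining claims. $\square$

\subsection{The confined dynamics}

Stationarity gives
\begin{equation}\label{dirichlet}
\cE(g):=-{\rm Re}\,\langle\bar g,L_0g\rangle=\frac12\sum_eF_e|g(e^+)-g(e^-)|^2,
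\qquad \frac{\|g-\Pi g\|^2}{t_0}\le\cE(g)\le2\|g\|^2 .
\end{equation}
For $|\eta|\le1$, the operator $L_\eta-L_0$ and its transpose have norm at most $2|\eta|$, both for $\|\cdot\|$ and for the supremum norm. The same bounds hold for the tilted generator $\hat L_\eta$ of the confined dynamics, which has the same steady state and retains all internal transitions.

If $\Pi g=0$, it follows that
\begin{equation}
\|e^{t\hat L_0}g\|_\infty\le p_{\min}^{-1/2}\|e^{t\hat L_0}g\|\le p_{\min}^{-1/2}e^{-t/t_0}\|g\|_\infty .
\end{equation}
At $t=\tau_f$ the prefactor is at most $1/e$. A Markov semigroup contracts the supremum norm, so $\|e^{t\hat L_0}g\|_\infty\le e^{1-t/\tau_f}\|g\|_\infty$ for all $t$. The same holds for the time-reversed generator $\hat L_0^\dagger$.

For $|\eta|\le c/\tau_f$, apply Lemma~\ref{lem:split} to $\hat L_\eta$ and $\hat L_\eta^\dagger$ in each phase. We use the supremum norm and $T=2\tau_f$, with $E_1$ the constants and $E_2$ the functions of zero mean. This gives the leading eigenvalues $\psi_i$, and functions $r,l$ whose restrictions to each phase are the right and left eigenfunctions. All are analytic in $\eta$. With the normalization $\Pi r=\Pi(lr)=\one$, they satisfy
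\begin{equation}\label{rl}
|\psi_i|\le C|\eta|,\qquad
\|r-\one\|_\infty+\|l-\one\|_\infty\le C\tau_f|\eta|,\qquad
\|\Pi l-\one\|_\infty\le C\tau_f^2|\eta|^2 .
\end{equation}
The last bound follows from $\Pi l=\one-\Pi[(l-\one)(r-\one)]$. Cauchy's estimate also gives $K_{n|i}=O(\tau_f^{n-1})$.

The slow spectral projector of $\hat L_\eta$ is $\hat Pg=r\,\Pi(lg)$. Put $\hat Q=1-\hat P$. Integrating the decay bound of Lemma~\ref{lem:split} for $\hat L_\eta^\dagger$ and using duality, we find
\begin{equation}\label{L1inverse}
\|\hat L_\eta^{-1}\hat Qg\|_1\le C\tau_f\|g\|_1 ,\qquad \|g\|_1:=\sum_xp(x)|g(x)|,
\end{equation}
where the inverse is taken on the range of $\hat Q$.

\subsection{Restoring the transitions between phases}

The difference $B=L_\eta-\hat L_\eta$ is given by
\begin{equation}
\langle g',Bg\rangle=\sum_i\sum_{e\ {\rm leaving}\ \cS_i}F_e\,e^{\eta d_e}g'(e^-)\Big[g(e^+)-\sum_z\nu_i(z)g(z)\Big].
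\end{equation}
By Jensen's inequality, $\sum_i\phi_i|\sum_z\nu_i(z)g(z)|^2\le|g|_\partial^2$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{Bform}
|\langle g',Bg\rangle|\le6\,|g'|_\partial|g|_\partial .
\end{equation}
By duality and Eq.~\eqref{seminorm},
\begin{equation}\label{Bnorms}
\|Bg\|\le C|g|_\partial,\qquad
\|\Pi(lBg)\|\le C\sqrt\kappa\,|g|_\partial,\qquad
\|Bg\|_1\le6\,|\one|_\partial|g|_\partial .
\end{equation}

We split $L_\eta$ with $E_2$ the range of $\hat Q$ and $E_1$ the range of $\hat P$. The latter is identified with the phase vectors through $u\mapsto ru$. The blocks are
\begin{equation}
A_{11}u=\Psi u+\Pi[lB(ru)],\quad A_{12}v=\Pi(lBv),\quad A_{21}u=\hat QB(ru),\quad A_{22}v=L_\eta v-\hat PBv .
\end{equation}
For $v\in E_2$ we have $\|\Pi v\|=\|\Pi[(\one-l)v]\|\le\|v\|/2$. Equations~\eqref{dirichlet} and \eqref{Bnorms} thus give
\begin{equation}
{\rm Re}\,\langle\bar v,A_{22}v\rangle\le\Big(-\frac3{4t_0}+2|\eta|+C\sqrt\kappa\Big)\|v\|^2\le-\frac{\|v\|^2}{2\tau_f},
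\end{equation}
so that $\|e^{tA_{22}}\|\le e^{-t/2\tau_f}$.

On $E_1$ we use either the norm $\|u\|$ or the norm $|u|_\partial/\sqrt\kappa$. With both choices, Eqs.~\eqref{seminorm} and \eqref{Bnorms} give $\|A_{11}\|\le C(|\eta|+\kappa)$ and $\|A_{12}\|,\|A_{21}\|\le C\sqrt\kappa$. Since $\sqrt\kappa=\sqrt\epsilon/\tau_f$, Lemma~\ref{lem:split} applies with $T=2\tau_f$.

We obtain a map $Uu=ru+Xu$ with $L_\eta U=UM$. The first norm gives $\|e^{\tau L_\eta}(1-P)\|\le Ce^{-\tau/4\tau_f}$. The second gives
\begin{equation}\label{Xbound}
\|Xu\|\le C\tau_f|u|_\partial,\qquad|Uu|_\partial\le C\tau_f|u|_\partial .
\end{equation}
Write $M=\Psi+\Gamma$. Then $\langle u',\Gamma u\rangle=\langle lu',BUu\rangle$, so by Eq.~\eqref{Bform}
\begin{equation}\label{Gamma}
|\langle u',\Gamma u\rangle|\le C\tau_f|u'|_\partial|u|_\partial .
\end{equation}

At $\eta=0$ we have $r=l=\one$ and $\Pi U=1$. Thus $\Gamma(0)=\Pi L_0U$ is the matrix $\cW$ of Sec.~\ref{sec:LDT}. The function $\one$ lies in the slow subspace and $p$ is stationary, so $\cW\one=\cW^\dagger\one=0$. Set $R=\Gamma(\eta)-\Gamma(0)$. The Schwarz lemma on the disc $|\eta|\le c/\tau_f$ turns Eq.~\eqref{Gamma} into Eq.~\eqref{Rbound}.

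Still at $\eta=0$, we have $e^{t\cW}=\Pi e^{tL_0}U$, $\|U\|\le2$ and $\|\cW\|\le C\tau_f\kappa$. Hence $\tau_m$ is finite, and
\begin{equation}\label{Wfacts}
\|e^{t\cW}\|\le2,\qquad
\|e^{t\cW}u\|\le6e^{-t/\tau_m}\|u\|\ \ \text{if }\langle\one,u\rangle=0,\qquad
\tau_m\ge\frac1{\|\cW\|}\ge\frac{\tau_f}{C\epsilon}.
\end{equation}

\subsection{Initial and final vectors}

To obtain the factor $\sqrt w$ in Eq.~\eqref{vectors}, we need a sharper bound on $X$ in the norm $\|\cdot\|_1$. Applying $\hat Q$ to $L_\eta U=UM$ gives
\begin{equation}
Xu=\hat L_\eta^{-1}\hat Q\,(XMu-BUu).
\end{equation}
Let $\zeta=\sup_u\|Xu\|_1/|u|_\partial$. The norm of $M$ with respect to $|\cdot|_\partial$ is at most $C(|\eta|+\tau_f\kappa)$. Equations~\eqref{L1inverse}, \eqref{Bnorms} and \eqref{Xbound} therefore imply
\begin{equation}
\zeta\le C(\tau_f|\eta|+\epsilon)\,\zeta+C\tau_f^2|\one|_\partial .
\end{equation}
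The first term on the right is at most $\zeta/2$. With Eq.~\eqref{seminorm}, this yields
\begin{equation}\label{XL1}
|\langle\one,Xu\rangle|\le C\tau_f^2|\one|_\partial|u|_\partial\le C\epsilon\sqrt w\,\|u\| .
\end{equation}

The same construction for $L_\eta^\dagger$, with $r$ and $l$ exchanged, gives a map $U'u=lu+X'u$. Here $\Pi(rX'u)=0$, and $X'$ obeys the same bounds as $X$. The ranges of $U$ and $U'$ are the right and left slow subspaces. Hence $P=UZ^{-1}U'^\dagger$, where $Z=U'^\dagger U=1+X'^\dagger X$. Equation~\eqref{Xbound} gives $\|Z-1\|\le C\epsilon$ and $\|(Z-1)\one\|\le C\epsilon\sqrt w$.

The slow part of $G_\tau$ is now $\langle\lambda_0,e^{\tau M}\rho_0\rangle$, with $\lambda_0=U^\dagger\one$ and $\rho_0=Z^{-1}U'^\dagger\one$. By Eq.~\eqref{XL1} and its analogue for $X'$,
\begin{equation}
\|\lambda_0-\one\|+\|U'^\dagger\one-\Pi l\|\le C\epsilon\sqrt w .
\end{equation}
Let $h_0$ be the value of $\Pi l$ on $\cS_0$. Equation~\eqref{rl} gives $|h_0-1|\le C\tau_f^2|\eta|^2$ and $\|\Pi l-h_0\one\|\le C\sqrt w\,\tau_f^2|\eta|^2$. Thus $\|\rho_0-h_0\one\|\le C\sqrt w(\epsilon+\tau_f^2|\eta|^2)$.

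Finally, divide $\lambda_0$ and $\rho_0$ by their means, and let $h$ be the product of those means. This gives Eqs.~\eqref{reduction} and \eqref{vectors}, and completes the proof of Theorem~\ref{thm:reduction}.

\section{\label{app:cumulants}Bounds on the cumulants}

We first estimate how the logarithm of the reduced generating function responds to perturbations. Consider triples $x=(A,\lambda-\one,\rho-\one)$, where $A$ is an $m\times m$ matrix and $\lambda,\rho$ are phase vectors of mean 1. Define
\begin{equation}
\cF(x)=\ln\big\langle\lambda,e^{\tau(\cW+A)}\rho\big\rangle
\end{equation}
and the norm
\begin{equation}
[x]=\max\left\{\theta\|A\|,\ \frac{\theta\|A\one\|}{\sqrt w},\ \frac{\theta\|A^\dagger\one\|}{\sqrt w},\ \frac{\theta|\langle\one,A\one\rangle|}{w},\ \frac{\|\lambda-\one\|}{\sqrt w},\ \frac{\|\rho-\one\|}{\sqrt w}\right\}.
\end{equation}

\begin{lemma}\label{lem:log}
On the ball $[x]\le c$, the function $\cF$ has an analytic branch with $\cF(0)=0$, and
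\begin{equation}
|\cF(x)-\cF(y)|\le C\,w\,\frac\tau\theta\,[x-y].
\end{equation}
\end{lemma}

\emph{Proof.} Consider first the larger region where $\theta\|A\|$, $\|\lambda-\one\|$ and $\|\rho-\one\|$ are at most a small constant $c'$. If $\tau\le\tau_m$, Duhamel's formula and Eq.~\eqref{Wfacts} give $e^{\cF}=1+O(c')$.

If $\tau>\tau_m$, apply Lemma~\ref{lem:split} to $\cW+A$ with $T=2\tau_m$. Here $E_1$ is the constants and $E_2$ the vectors of zero mean. We obtain an analytic eigenvalue $\alpha=O(c'/\tau_m)$. Its projector satisfies $\langle\lambda,P\rho\rangle=1+O(c')$ and $\|(1-P)\rho\|=O(c')$, so $e^{\cF}=e^{\tau\alpha}[1+O(c')]$. In both cases $\cF$ is analytic in the larger region, and $|\cF|\le C\tau/\theta$.

Now let $[x]\le c'/4$, and write $A$ in blocks for the same splitting. Multiply $A_{21}$ and $\rho-\one$ by a complex number $z$. Multiply $A_{12}$ and $\lambda-\one$ by another, $z'$. The triple stays in the larger region for $|z|,|z'|\le w^{-1/2}$.

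The function $\cF-\tau\langle\one,A\one\rangle$ vanishes at $z=0$, because $\rho=\one$ is then an eigenvector with eigenvalue $\langle\one,A\one\rangle$. It likewise vanishes at $z'=0$. Applying the Schwarz lemma in each variable bounds its value at $z=z'=1$ by $Cw\tau/\theta$. The term $\tau\langle\one,A\one\rangle$ obeys the same bound. Hence $|\cF|\le Cw\tau/\theta$ on the ball $[x]\le c'/4$, and Cauchy's estimate gives the claim on the ball of half that radius. $\square$

\emph{Proof of Theorem~\ref{thm:main}.} Let $\tau\ge C_0\tau_f$, with $C_0$ a large constant. Then $\theta\ge\tau_f$ by Eq.~\eqref{Wfacts}. Take
\begin{equation}
x=(\Psi-\psi_0+R,\ \lambda-\one,\ \rho-\one),\qquad y=(\Psi-\psi_0,\ 0,\ 0).
\end{equation}
The diagonal matrix $\Psi-\psi_0$ vanishes on phase 0, so $[y]\le\theta\max_i|\psi_i-\psi_0|$. Theorem~\ref{thm:reduction} and Eq.~\eqref{seminorm} give $[x-y]\le C(\theta\epsilon|\eta|+\epsilon+\tau_f^2|\eta|^2)$. Lemma~\ref{lem:log} therefore applies on any disc around $\eta=0$ where
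\begin{equation}\label{disc}
\tau_f|\eta|+\theta\max_i|\psi_i-\psi_0|+\theta\epsilon|\eta|\le c .
\end{equation}

On such a disc, the first term of Eq.~\eqref{reduction} equals $h\,e^{\tau\psi_0+\cF(x)}$. For small $c$ the exponent has modulus at most $\tau/8\tau_f$, so the remainder has relative size $O(e^{-\tau/8\tau_f})$. Since $\ln G_\tau^{\min}=\tau\psi_0+\cF(y)$, we obtain
\begin{equation}\label{logdiff}
\ln G_\tau-\ln G_\tau^{\min}=\ln h+O\Big(w\frac\tau\theta\big(\theta\epsilon|\eta|+\epsilon+\tau_f^2|\eta|^2\big)\Big)+O\big(e^{-\tau/8\tau_f}\big).
\end{equation}
Each of the three terms is analytic in $\eta$.

By Eq.~\eqref{rl}, condition~\eqref{disc} holds for $|\eta|\le c/\theta$. We use Cauchy's estimate on this disc for the last two terms, and on the larger disc $|\eta|\le c/\tau_f$ for $\ln h$. After division by $\tau$, this gives
\begin{equation}
|K_n-K_n^{\min}|\le C_n\left[\frac{\tau_f^n}\tau+w\theta^{n-1}\Big(\epsilon+\frac{\tau_f^2}{\theta^2}\Big)+\frac{\theta^n}\tau e^{-\tau/8\tau_f}\right].
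\end{equation}
The last term is $O(\tau_f^n/\tau)$, since $\theta\le\tau$. If $\theta=\tau_m$, then $\tau_f/\theta\le C\epsilon$ by Eq.~\eqref{Wfacts}. This proves Eq.~\eqref{main} for $\tau\ge C_0\tau_f$, and the case $\tau=\infty$ follows by taking the limit.

For $\tau\le C_0\tau_f$, Duhamel's formula shows that $G_\tau$ and $G_\tau^{\min}$ are both within $1/2$ of 1 on a disc $|\eta|\le c/\tau_f$. Both scaled cumulants are then $O(\tau_f^n/\tau)$, which completes the proof. $\square$

\section{\label{app:two}Results for two phases}

\emph{Equation~\eqref{epstau}.} The lower bound is part of Eq.~\eqref{Wfacts}. For the upper bound we only use that $1/\tau_m$ is the spectral gap and that $\tau_m\ge2t_0$. The latter follows either from Eq.~\eqref{Wfacts} or from $\tau_m\ge C\tau_f^3$.

Let $g$ be an eigenfunction whose eigenvalue has real part $-1/\tau_m$, and put $u=\Pi g$. Then $\cE(g)=\|g\|^2/\tau_m$. Equation~\eqref{dirichlet} gives $\|g-u\|^2\le\|g\|^2/2$, so that $\|g\|^2\le2\|u\|^2$. Since $u$ has zero mean,
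\begin{equation}
\cE(u)=\phi_1|u_1-u_0|^2=\frac{\phi_1\|u\|^2}{q(1-q)}\ge\kappa\|u\|^2 .
\end{equation}
On the other hand,
\begin{equation}
\cE(u)\le2\cE(g)+2\cE(g-u)\le(2+4t_0)\,\cE(g)\le\frac{12\tau_f}{\tau_m}\|u\|^2 .
\end{equation}
Thus $\kappa\le12\tau_f/\tau_m$, as claimed.

\emph{Equation~\eqref{Kn}.} Put $\delta=\psi_1-\psi_0$. By Eq.~\eqref{fn},
\begin{equation}\label{series}
\frac1\tau\ln G_\tau^{\min}=\psi_0+q\delta+q(1-q)\sum_{j\ge2}\tau_m^{j-1}f_j(\tau/\tau_m,q)\,\delta^j .
\end{equation}
Lemma~\ref{lem:log} with $A={\rm diag}(0,z)$, together with Cauchy's estimate, gives
\begin{equation}\label{fbound}
|f_j(t,q)|\le C_j\min(t,1)^{j-1}.
\end{equation}
By Eq.~\eqref{rl}, the coefficient of $\eta^n$ in $\delta^j$ is $O(\tau_f^{n-j})$. It vanishes for $j>n$ and equals $\Delta\mu^n$ for $j=n$. The terms with $2\le j<n$ therefore contribute $O(q\theta^{n-2}\tau_f)$ to $K_n^{\min}$. Adding the error~\eqref{main} and using Eq.~\eqref{epstau} gives Eq.~\eqref{Kn}.

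\emph{Equation~\eqref{smallq}.} For ordered times,
\begin{equation}
E(I_{s_1}\cdots I_{s_n})=q\prod_{j=1}^{n-1}\big[q+(1-q)e^{-(s_{j+1}-s_j)}\big].
\end{equation}
The $n$th cumulant of $\int_0^tI_sds$ is thus a polynomial in $q$ of degree at most $n$, with no constant term. By Eq.~\eqref{fbound}, it is $O(t\min(t,1)^{n-1})$ for $0\le q\le1/2$. Its coefficients obey the same bound, by the equivalence of norms on polynomials of bounded degree.

Products of lower moments contain a factor $q^2$. The linear coefficient therefore comes from the $n$th moment alone, and equals
\begin{equation}
n!\int_0^t(t-s)\frac{s^{n-2}}{(n-2)!}\,e^{-s}\,ds .
\end{equation}
This is of exact order $t\min(t,1)^{n-1}$, which proves Eq.~\eqref{smallq}.

\emph{Equations~\eqref{hiddenD} and \eqref{hiddenK}.} If $\Delta\mu=0$, the Schwarz lemma gives $|\delta|\le C\tau_f|\eta|^2$. For $\tau_m\ge\tau_f^5$, condition~\eqref{disc} then holds on the disc of radius $\varrho=c(\tau_f\tau_m)^{-1/2}$.

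Divide Eq.~\eqref{logdiff} by $\tau$. For $\tau\ge\tau_m$, the middle term is $O(q\tau_f^3\varrho/\tau_m)$ on this disc, by Eq.~\eqref{epstau}. The other two terms vanish as $\tau\to\infty$. Cauchy's estimate gives
\begin{equation}
K_n(\infty)-K_n^{\min}(\infty)=O\big(q\tau_f^3\varrho^{1-n}/\tau_m\big).
\end{equation}
In Eq.~\eqref{series} we now have $\delta=(\gamma_1-\gamma_0)\eta^2+\dots$ and $f_2(\infty,q)=1$. Taking $n=2$ and $n=4$ gives the two results.

\section{\label{app:landscape}Phases from a quasipotential}

We derive Eq.~\eqref{landscape} by the path method for spectral gaps~\cite{Holley}. Because $\Phi$ has finitely many local minima, each is strict. Hence $\Phi>\Phi(x_i)$ on every sufficiently small sphere around $x_i$, and $\Delta_i>0$. Choose states $o_i$ that converge to $x_i$, and call them roots.

\emph{Paths to the roots.} Take a state $x$ and a number $\delta>0$. The component of $\{\Phi<\Phi(x)+\delta\}$ that contains $x$ is relatively open and path connected. The minimum of $\Phi$ over its closure is at most $\Phi(x)$. It is therefore attained inside the component, at one of the $x_i$. By condition (ii) and the uniform continuity of $\Phi$, a sequence of transitions joins $x$ to some root with $\Phi\le\Phi(x)+o(1)$ throughout, uniformly in $x$.

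\emph{Construction of the phases.} Grow a forest from the roots. At each step, attach a state of lowest $\Phi$ among those adjacent to the forest. Let $\cS_i$ be the final tree of $o_i$.

Until $x$ is attached, some state on the path just found is available for attachment. Every state attached up to and including $x$ thus has $\Phi\le\Phi(x)+o(1)$. This bound therefore holds on the whole branch from $x$ to its root. It holds at the root as well, since one step changes $\Phi$ by $o(1)$. The branch stays inside the phase of $x$.

\emph{The fast time.} By (i) and (iii), each transition on the branch of $x\in\cS_i$ has $F_e\ge p(x)e^{-o(V)}$. The Cauchy--Schwarz inequality gives
\begin{equation}
p(x)\,|g(x)-g(o_i)|^2\le|\cS|\,e^{o(V)}\sum_{e\ \rm internal}F_e|g(e^+)-g(e^-)|^2 .
\end{equation}
Summed over all states, the left side is at least $\|g-\Pi g\|^2$. Since $|\cS|$ is polynomial in $V$, Eq.~\eqref{poincare} holds with $t_0=e^{o(V)}$. Also, $\ln(1/p_{\min})$ grows at most linearly in $V$. Hence $\tau_f=e^{o(V)}$.

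\emph{The weights.} Fix a small ball around $x_i$. If $x\in\cS_i$ lies outside it, the branch of $x$ crosses its boundary. Then $\Phi(x)$ exceeds $\Phi(x_i)$ by a fixed positive amount for large $V$. Inside the ball we have $\Phi\ge\Phi(x_i)$, and $\Phi(o_i)\to\Phi(x_i)$. This proves the estimate for $q_i$ and the concentration of $p(\cdot\,|\cS_i)$ at $x_i$.

\emph{The fluxes.} Let $e$ be a transition that leaves $\cS_i$. Together with the branches of its endpoints, it joins $o_i$ to another root with $\Phi\le\Phi(e^-)+o(1)$ throughout. Interpolating linearly gives a continuous path, so $\Phi(e^-)\ge\Phi(x_i)+\Delta_i-o(1)$. This bounds $\phi_i$ from above.

Conversely, follow a nearly optimal path from $o_i$ to another root by a sequence of transitions. One of them leaves $\cS_i$, and it has $\Phi(e^-)\le\Phi(x_i)+\Delta_i+o(1)$. Hence $\phi_i=e^{-V[\Phi(x_i)+\Delta_i]+o(V)}$, which completes the proof of Eq.~\eqref{landscape}.

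\begin{thebibliography}{99}
\bibitem{Seifert} U. Seifert, Rep. Prog. Phys. \textbf{75}, 126001 (2012).
\bibitem{TUR} A. C. Barato and U. Seifert, Phys. Rev. Lett. \textbf{114}, 158101 (2015).
\bibitem{Nguyen} B. Nguyen and U. Seifert, \emph{Exponential volume dependence of entropy-current fluctuations at first-order phase transitions in chemical reaction networks}, Phys. Rev. E \textbf{102}, 022101 (2020).
\bibitem{Fiore} C. E. Fiore, P. E. Harunari, C. E. Fern\'andez Noa, and G. T. Landi, \emph{Current fluctuations in nonequilibrium discontinuous phase transitions}, Phys. Rev. E \textbf{104}, 064123 (2021), arXiv:2109.00385.
\bibitem{Jordan} A. N. Jordan and E. V. Sukhorukov, \emph{Transport statistics of bistable systems}, Phys. Rev. Lett. \textbf{93}, 260604 (2004).
\bibitem{Schaller} G. Schaller, G. Kie{\ss}lich, and T. Brandes, \emph{Counting statistics in multistable systems}, Phys. Rev. B \textbf{81}, 205305 (2010).
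\bibitem{Ptaszynski} K. Ptaszy\'nski and M. Esposito, \emph{Critical heat current fluctuations in Curie-Weiss model in and out of equilibrium}, arXiv:2411.19643.
\bibitem{Lindner} B. Lindner and E. M. Nicola, \emph{Critical asymmetry for giant diffusion of active Brownian particles}, Phys. Rev. Lett. \textbf{101}, 190603 (2008).
\bibitem{Macieszczak} K. Macieszczak, D. C. Rose, I. Lesanovsky, and J. P. Garrahan, \emph{Theory of classical metastability in open quantum systems}, Phys. Rev. Research \textbf{3}, 033047 (2021), arXiv:2006.01227.
\bibitem{Gaveau} B. Gaveau and L. S. Schulman, J. Math. Phys. \textbf{39}, 1517 (1998).
\bibitem{Dolgopyat} D. Dolgopyat and P. Wright, \emph{The diffusion coefficient for piecewise expanding maps of the interval with metastable states}, Stoch. Dyn. \textbf{12}, 1150005 (2012).
\bibitem{Gonzalez} C. Gonz\'alez-Tokman and J. Peters, \emph{Jumping for diffusion in random metastable systems}, arXiv:2505.22996.
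\bibitem{Kim} S. Kim and C. Landim, \emph{$\Gamma$-expansion of the measure-current large deviations rate functional of non-reversible finite-state Markov chains}, arXiv:2412.13515.
\bibitem{Bianchi} A. Bianchi and A. Gaudilli\`ere, \emph{Metastable states, quasi-stationary distributions and soft measures}, Stoch. Process. Appl. \textbf{126}, 1622 (2016).
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, \emph{Random Perturbations of Dynamical Systems}, 3rd ed. (Springer, 2012).
\bibitem{Schlogl} F. Schl\"ogl, Z. Phys. \textbf{253}, 147 (1972).
\bibitem{Ellis} R. S. Ellis and K. Wang, \emph{Limit theorems for the empirical vector of the Curie-Weiss-Potts model}, Stoch. Process. Appl. \textbf{35}, 59 (1990).
\bibitem{Stewart} G. W. Stewart, SIAM Rev. \textbf{15}, 727 (1973).
\bibitem{Holley} R. Holley and D. Stroock, \emph{Simulated annealing via Sobolev inequalities}, Commun. Math. Phys. \textbf{115}, 553 (1988).
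\end{thebibliography}

\end{document}
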